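\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\widetilde}
\newcommand{\uw}{\underline w}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\title{FFLV-type polytopes are string polytopes in every type}
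\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a simple Lie algebra of any type and rank $n$, we construct polytopes which parametrize PBW monomial bases and are affinely unimodularly equivalent to Demazure string polytopes of a Kac--Moody algebra of rank $2n-1$.
They include the FFLV polytopes and Makhlin's polytopes.
The bases are compatible with a PBW filtration along a Levi subalgebra, and we classify the Levi subalgebras for which the graded modules are Demazure modules.
For the ordinary PBW filtration this happens only in types $A$ and $C$.
In the classical types we give Dyck path inequalities for all shapes and all dominant weights.
In particular, we obtain FFLV-type polytopes of type $D_n$ which are string polytopes of type $D_{2n-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lie g$ be a simple complex Lie algebra of rank $n$.
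In types $A$ and $C$, Feigin, Fourier and Littelmann \cite{FFL11a,FFL11b} found bases of the simple modules $V(\lambda)$ which consist of monomials in root vectors, respect the PBW filtration, and are indexed by the lattice points of the FFLV polytope.
The string polytopes of Littelmann \cite{Lit98} and of Berenstein and Zelevinsky \cite{BZ01} index canonical bases instead.

The two constructions meet in higher rank.
Following Cerulli Irelli and Lanini \cite{CIL15}, the paper \cite{CILL16} identified the PBW graded modules of types $A_n$ and $C_n$ with Demazure modules in rank $2n-1$.
Cleusters, Fourier and Lerner \cite{CFL24} proved that the FFLV polytopes are affinely unimodularly equivalent to string polytopes of these Demazure modules.
Fourier \cite{Fou26} deduced the same for Makhlin's polytopes \cite{Mak19} of type $B$, which belong to a weighted PBW filtration.

Enugandla, Fang, Fourier and Steinert \cite{EFFS24} extended the module isomorphism to a family of weighted filtrations in all classical types by stretching the Dynkin diagram.
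They leave FFLV-type bases in type $D$ to future work.
They also point out that the exceptional types should lead to Kac--Moody algebras, with proofs still to be worked out.
Partial results of Enugandla on exceptional types are cited in \cite{EFFS24,Fou26}; we know them only through these papers.
A study of type $G_2$ is announced in \cite{Fou26}.

We treat all types at once.
Let $J$ be a subset of the set $I$ of Dynkin nodes.
Filter $V(\lambda)$ by the number of root vectors with support in $J$, and let $V^J(\lambda)$ be the graded module.
Thus $J=I$ gives the ordinary PBW filtration.
An \emph{arm} is a simply-laced path $(j_1,\dots,j_m)$ in the diagram such that none of $j_1,\dots,j_{m-1}$ has a neighbour outside the path.

\begin{theorem}\label{thm:intro}
Let $\lie g$ be of any type.
\begin{enumerate}
\item Suppose that every connected component of $J$ is an arm.
Then the $V^J(\lambda)$ are Demazure modules $V_w(\wt\lambda)$ of a Kac--Moody algebra of rank $n+|J|$.
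Moreover, $V(\lambda)$ has a PBW monomial basis which respects the filtration and is indexed by the lattice points of a polytope $P_J(\lambda)$.
This polytope is affinely unimodularly equivalent to the string polytope $Q_{\uw}(\wt\lambda)$, compatibly with addition of weights.
\item For every other $J$, except $J=I$ in type $C$, there is no symmetrizable Kac--Moody algebra with an element $w$ whose Demazure modules realize all $V^J(\lambda)$.
\end{enumerate}
\end{theorem}

In every type, part (i) applies to some $J$ with $n-1$ elements.
In types $A$, $B$, $C$, the choice $J=\{1,\dots,n-1\}$ recovers the theorems of \cite{CFL24,Fou26}.
The module isomorphism is known from \cite{EFFS24} when $J$ is an initial segment of a classical diagram, of length at most $n-3$ in type $D_n$.
By part (ii), the statement for the ordinary PBW filtration is false outside types $A$ and $C$.

Our proof compares two sequences of root vectors and identifies their essential exponents, without using \cite{FFL11a,FFL11b,CILL16}.
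This answers the question at the end of the introduction of \cite{CFL24}.

In the classical types we make the polytopes explicit.
Here neither the staircase shape of $w$ nor the special form of $\wt\lambda$ is needed.

\begin{theorem}\label{thm:intro2}
Let $\uw$ be the word of a Young diagram in type $A$, or of a shifted Young diagram in type $B$, $C$ or $D$.
For every dominant weight $\mu$, the polytope $Q_{\uw}(\mu)$ is affinely unimodularly equivalent to a polytope given by Dyck path inequalities.
\end{theorem}

This yields FFLV-type bases in type $D$ (Corollary~\ref{cor:classical}).
It also extends the Minkowski property of \cite{CFL24} to all dominant weights (Corollary~\ref{cor:minkowski}).
In the exceptional types we do not obtain a closed list of inequalities.

Stretching the diagram and reducing to fundamental weights are ideas from \cite{CILL16,EFFS24}.
For $w=w_0$, our affine map is the one found by Morier-Genoud \cite{MG08} between string and Lusztig data; for Lusztig data and FFLV polytopes see also Fang and Koshevoy \cite{FK20}.
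We compute string cones by the geometric lifting of \cite{BZ01}, in a loop group form close to that of Baumann and Gaussent \cite{BG08}.
Other descriptions of such cones are due to Gleizer and Postnikov \cite{GP00} in type $A$, and to Kanakubo and Nakashima \cite{KN19} for adapted words in the classical types.

Section~\ref{sec-prel} fixes notation, and Section~\ref{sec-main} contains the precise statements.
Theorem~\ref{thm:intro}(i) is proved in Section~\ref{sec-gen}, Theorem~\ref{thm:intro2} in Sections~\ref{sec-a} and~\ref{sec-bcd}, and Theorem~\ref{thm:intro}(ii) in Section~\ref{sec-other}.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
We write $\lie h$, $R^+$, $\alpha_i$, $\omega_i$ and $\Lambda\supset\Lambda^+$ for the Cartan subalgebra, positive roots, simple roots, fundamental weights and (dominant) weights of $\lie g$, with Bourbaki's conventions.
Negative root vectors are denoted by $f_\alpha$.
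For $J\subseteq I$, let $R_J^+$ be the set of positive roots supported in $J$, let $w_{0,J}$ be the longest element of the parabolic subgroup, and put $w^J=w_0w_{0,J}$.
For $P\subset\R^N$ put $P^\Z=P\cap\Z^N$.

Let $\wt{\lie g}$ be a symmetrizable Kac--Moody algebra, possibly of finite type, with Chevalley generators $e_i,f_i$ and the usual lifts $\bar s_i$ of the simple reflections.
For a reduced word $\uw=s_{i_1}\cdots s_{i_N}$ put
\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\qquad
e_{\beta_k}=\operatorname{Ad}(\bar s_{i_1}\cdots\bar s_{i_{k-1}})e_{i_k}.
\]
These vectors form a basis of a Lie algebra $\lie n_w$.
For $\mu$ dominant, the Demazure module $V_w(\mu)$ is generated over the Borel subalgebra by the extremal vector $v_{w\mu}$.
Its character is $D_we^\mu$, where $D_w=D_{i_1}\cdots D_{i_N}$ and $D_if=(f-e^{-\alpha_i}s_if)/(1-e^{-\alpha_i})$; see \cite{Kas93b}.

\subsection{Monomial bases}
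Let $\mathbf g=(g_1,\dots,g_N)$ be an ordered basis of a Lie algebra acting nilpotently on a finite-dimensional space, and let $v$ be a vector.
Given an order on $\N^N$, an exponent $\mathbf x$ is \emph{essential} \cite{FaFL17} if $\mathbf g^{\mathbf x}v$ is not in the span of the $\mathbf g^{\mathbf y}v$ with $\mathbf y<\mathbf x$.
In the order \emph{neglex}, $\mathbf x<\mathbf y$ means that $x_k>y_k$ at the first index where they differ.
For root vectors, only the comparisons within one weight matter.
We may therefore compare heights first and obtain monomial orders.

Let $\cR(v)\subset\C[a_1,\dots,a_N]$ be the space of matrix coefficients
\[
\xi\bigl(\exp(a_1g_1)\cdots\exp(a_Ng_N)v\bigr),\qquad \xi\text{ a linear form}.
\]
The essential exponents are the smallest exponents of the non-zero elements of $\cR(v)$.
The annihilator of $v$ in the enveloping algebra is the orthogonal complement of $\cR(v)$, where $\mathbf g^{\mathbf x}/\mathbf x!$ is dual to $a^{\mathbf x}$.
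Finally, $\cR(v\otimes v')$ is the span $\cR(v)\cR(v')$ of all products.

\medskip
\noindent\textit{String polytopes.}
We use two results of Kashiwara \cite{Kas93a,Kas93b}.
First, $V_w(\mu)$ is spanned by the global basis elements indexed by the Demazure crystal $B_w(\mu)$, and $\tilde e_{i_1}^{\max}$ maps $B_w(\mu)$ to $B_{s_{i_1}w}(\mu)$.
Second, let $(\xi_b)$ be the dual global basis.
Then $\varepsilon_i(b)$ is the largest $t$ with $\xi_b\circ f_i^t\neq0$, and for this $t$ the form $\xi_b\circ f_i^t$ is proportional to $\xi_{b'}$ with $b'=\tilde e_i^{\max}b$.

The \emph{string} $\mathbf t$ of $b\in B_w(\mu)$ records how often $\tilde e_{i_1},\tilde e_{i_2},\dots$ can be applied in turn.
Let $S_{\uw}\subset\N^N$ be the set of all strings, for all $\mu$.
By \cite{Lit98}, a point $\mathbf t\in S_{\uw}$ is a string for $\mu$ if and only if the numbers
\begin{equation}\label{eq:x}
x_k=\Bigl\langle\mu-\sum_{j>k}t_j\alpha_{i_j},\alpha_{i_k}^\vee\Bigr\rangle-t_k
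\end{equation}
are non-negative.
Suppose that $S_{\uw}=C_{\uw}^\Z$ for a rational polyhedral cone $C_{\uw}$.
Then $Q_{\uw}(\mu)$ is the polytope cut out of $C_{\uw}$ by $\mathbf x\geq0$.
In finite type this hypothesis holds, and $C_{\uw}$ is the coordinate face $\{\mathbf t\mid(\mathbf t,0)\in C_{\uw_0}\}$ for any extension of $\uw$ to a word for $w_0$ \cite{Lit98,BZ01}.
Lemma~\ref{lem:cone} verifies the hypothesis for the other words that we need.

The vectors $\nu_k=\mu-\sum_{j\geq k}t_j\alpha_{i_j}$ satisfy $\nu_k=s_{i_k}\nu_{k+1}+x_k\alpha_{i_k}$.
It follows that \eqref{eq:x} is equivalent to $\mathbf t=T_\mu(\mathbf x)$, where
\begin{equation}\label{eq:T}
T_\mu(\mathbf x)_k=-\langle w\mu,\beta_k^\vee\rangle-x_k-\sum_{j>k}\langle\beta_j,\beta_k^\vee\rangle x_j .
\end{equation}
The linear part of $T_\mu$ is triangular, unimodular and independent of $\mu$.
Its translation part is integral and linear in $\mu$.
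Hence $T_{\mu+\nu}(\mathbf x+\mathbf y)=T_\mu(\mathbf x)+T_\nu(\mathbf y)$.

\subsection{PBW degeneration}
Give $f_\alpha$ the \emph{$J$-degree} $1$ if $\alpha\in R_J^+$, and $0$ otherwise.
This defines increasing filtrations on $U(\lie n^-)$ and on $V(\lambda)$.
The graded Lie algebra is
\[
\lie n^J=\lie u\oplus\lie a,
\]
where the subalgebra $\lie u\subset\lie n^-$ is spanned by the $f_\alpha$ with $\alpha\notin R_J^+$, and $\lie a$ is central.
The graded module $V^J(\lambda)$ is cyclic over $\lie n^J$.

Suppose that $J=I\setminus\{c\}$ and that $\alpha_c$ has coefficient $1$ in the highest root.
Then the $J$-degree and the PBW degree differ by a constant on each weight space, so $V^J(\lambda)=V^I(\lambda)$.
This applies to $c=n$ in types $A_n$ and $C_n$, and to $c=1$ in types $B_n$ and $D_n$.

\section{Main theorems}\label{sec-main}

\subsection{Arbitrary type}
Call $J$ \emph{admissible} if all its connected components are arms.
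For such $J$, prolong each arm $(j_1,\dots,j_m)$ by attaching a simply-laced path with $m$ new nodes to $j_1$.
The new diagram is a tree, so it defines a symmetrizable Kac--Moody algebra $\wt{\lie g}\supset\lie g$.

When we work with one prolonged arm, we number its nodes $1,\dots,2m$ so that $j_p=m+p$.
Put $\sigma_q=s_qs_{q+1}\cdots s_{2q-1}$ and
\[
\underline\sigma=\prod_{\text{arms}}\sigma_m\sigma_{m-1}\cdots\sigma_1,\qquad
\uw=\underline{w^J}\,\underline\sigma,
\]
where $\underline{w^J}$ is any reduced word for $w^J$.
The word $\underline\sigma$ is reduced, and $w^J$ has no right descent in a prolonged arm.
Hence $\uw$ is reduced, of length $N=|R^+|$.
Define the additive map $\lambda\mapsto\wt\lambda$ by
\[
\omega_{j_p}\mapsto\wt\omega_{2p-1}\ \text{ on each arm},\qquad
\omega_c\mapsto\wt\omega_c\ \text{ for }c\notin J,
\]
where the $\wt\omega_i$ are the fundamental weights of $\wt{\lie g}$.

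We enumerate $R^+$ by the letters of $\uw$.
If the $k$-th letter belongs to $\underline{w^J}$, put $\gamma_k=-(w^J)^{-1}\beta_k$.
If it is the $p$-th letter of $\sigma_q$, put $\gamma_k=\alpha_{j_p}+\dots+\alpha_{j_q}$.
Let $S_J(\lambda)$ be the set of essential exponents of $V(\lambda)$ for $(f_{\gamma_1},\dots,f_{\gamma_N})$, where exponents are compared first by $J$-degree and then by neglex.
The essential monomials give bases of both $V(\lambda)$ and $V^J(\lambda)$.
Let $P_J(\lambda)$ be the closure of $\bigcup_{k\geq1}\frac1kS_J(k\lambda)$.

\begin{theorem}\label{thm:main}
Let $J$ be admissible.
After rescaling root vectors, $f_{\gamma_k}\mapsto e_{\beta_k}$ is an isomorphism $\lie n^J\simeq\lie n_w$.
For every $\lambda\in\Lambda^+$:
\begin{enumerate}
\item $V^J(\lambda)\simeq V_w(\wt\lambda)$, with $v_\lambda\mapsto v_{w\wt\lambda}$;
\item $S_J(\lambda)$ is the set of neglex essential exponents of $(e_{\beta_1},\dots,e_{\beta_N})$ on $v_{w\wt\lambda}$;
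\item $P_J(\lambda)$ is a rational polytope, $P_J(\lambda)^\Z=S_J(\lambda)$, and
$T_{\wt\lambda}\bigl(P_J(\lambda)\bigr)=Q_{\uw}(\wt\lambda)$.
\end{enumerate}
\end{theorem}

\begin{exa}
The following complements of one node are admissible.
In types $A_n$, $B_n$, $C_n$ remove the node $n$; then $\wt{\lie g}$ has the same type and rank $2n-1$.
In types $D$ and $E$ remove the branch node; for $E_8$ the three arms of the new diagram have $2$, $4$ and $8$ nodes.
In type $F_4$ remove an inner node.
In type $G_2$ remove either node, which gives $G_2^{(1)}$ or $D_4^{(3)}$.
\end{exa}

\begin{theorem}\label{thm:class}
For $J\subseteq I$ the following are equivalent.
\begin{enumerate}
\item There are a symmetrizable Kac--Moody algebra, an element $w$ of its Weyl group and an isomorphism $\lie n^J\simeq\lie n_w$ under which every pair $(V^J(\lambda),v_\lambda)$ is isomorphic to some pair $(V_w(\mu),v_{w\mu})$.
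\item $J$ is admissible, or $\lie g$ has type $C$ (including $B_2$) and $J=I$.
\end{enumerate}
\end{theorem}

\subsection{Classical types}
We use matrix coordinates for cells.
A \emph{shape} in type $A_{r+r'-1}$ is an order ideal $H$ of $\{1,\dots,r\}\times\{1,\dots,r'\}$.
Its cell $(a,b)$ carries the letter $s_{r-a+b}$.
A shape in type $B_r$, $C_r$ or $D_{r+1}$ is an order ideal $H$ of $\{(a,b)\mid1\leq a\leq b\leq r\}$.
Its cell $(a,b)$ carries $s_{r+a-b}$, and the cells $(c,c)$ are called \emph{diagonal}.
In type $D$ a diagonal cell carries both $s_r$ and $s_{r+1}$.

Reading the cells along a linear extension gives a reduced word $\uw$.
The root $\beta_k$ of the cell $(a,b)$ is $\eps_{r+1-a}-\eps_{r+b}$ in type $A$.
In the other types it is $\eps_{r+1-a}+\eps_{r+1-b}$ for $a<b$.
The roots of $(c,c)$ are $\eps_{r+1-c}$ in type $B$, $2\eps_{r+1-c}$ in type $C$, and $\eps_{r+1-c}\pm\eps_{r+1}$ in type $D$.
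We write $x_{ab}$ for the coordinates, and $x_c^\pm$ for the two diagonal coordinates in type $D$.

A dominant weight $\mu=\sum\mu_i\eps_i$, with last coordinate $0$ in type $A$, determines \emph{markings} by
\[
w\mu=-\sum_{a=1}^r\ell_a\eps_{r+1-a}+
\begin{cases}
\sum_{b}\ell'_b\eps_{r+b}&\text{in type }A,\\
0&\text{in types }B,C,\\
-\ell_0\eps_{r+1}&\text{in type }D.
\end{cases}
\]
Outside type $A$ we put $\ell'_b=\ell_b$.
For a diagonal cell put $y_c^\pm=x_{cc}/2$ in type $B$, $y_c^\pm=x_{cc}$ in type $C$, and
\[
y_c^\pm=x_c^\pm+\sum_{b>c}(x_b^\pm-x_b^\mp)\mp\ell_0\qquad\text{in type }D.
\]

\begin{defn}\label{def:path}
A \emph{Dyck path} $\mathbf p$ in $H$ starts at the last cell of some row $a$ and takes steps $(i,j)\to(i,j-1)$ or $(i,j)\to(i+1,j)$.
It is of the \emph{first kind} if it contains no diagonal cell and ends at the lowest cell of some column $b$.
It is of the \emph{second kind} if it ends at a diagonal cell $(c,c)$.
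Let $x(\mathbf p)$ be the sum of the coordinates over its non-diagonal cells.
The polytope $P_H(\mu)$ is given by $\mathbf x\geq0$ and
\[
x(\mathbf p)\leq\ell_a+\ell'_b\quad\text{(first kind)},\qquad
x(\mathbf p)+y_c^\pm\leq\ell_a\quad\text{(second kind, both signs)}.
\]
\end{defn}

\begin{theorem}\label{thm:shapes}
For every shape $H$ and every dominant weight $\mu$,
\[
T_\mu\bigl(P_H(\mu)\bigr)=Q_{\uw}(\mu).
\]
\end{theorem}

In the next statement, $\underline{w^J}$ is the word specified in the proof.

\begin{cor}\label{cor:classical}
For $J=\{1,\dots,n-1\}$, the polytope $P_J(\lambda)$ is the FFLV polytope in types $A_n$ and $C_n$, and Makhlin's polytope in type $B_n$.

In type $D_n$ let $J=\{1,\dots,n-2\}$ and $\lambda=\sum\lambda_i\eps_i$.
Then $P_J(\lambda)\subset\R_{\geq0}^{R^+}$ is cut out by the following inequalities, where $\mathbf p$ runs through the symplectic Dyck paths of type $C_{n-1}$ and $x(\mathbf p)$ is the sum over the short roots of $\mathbf p$:
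\begin{itemize}
\item if $\mathbf p$ goes from $\alpha_i$ to $\alpha_j$ with $j\leq n-2$, then $x(\mathbf p)\leq\lambda_i-\lambda_{j+1}$;
\item if $\mathbf p$ goes from $\alpha_i$ to $2\eps_c$, then for both signs
\[
x(\mathbf p)+x_{\eps_c\pm\eps_n}+\sum_{c<b<n}\bigl(x_{\eps_b\pm\eps_n}-x_{\eps_b\mp\eps_n}\bigr)\leq\lambda_i\pm\lambda_n .
\]
\end{itemize}
Its lattice points index a monomial basis of $V(\lambda)$.
It is affinely unimodularly equivalent to the Demazure string polytope of type $D_{2n-2}$ for
$\wt\lambda=(\lambda_1,\lambda_2,\lambda_2,\dots,\lambda_{n-1},\lambda_{n-1},\lambda_n)$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:shapes}, it suffices to exhibit $\uw$ as the word of a shape and to read off the markings.

In type $A_n$ take $r=r'=n$ and $H=\{a+b\leq n+1\}$.
The first row gives $w^J$, and row $a$ is $\sigma_{n+1-a}$.
The cell $(a,b)$ has $\gamma=\eps_b-\eps_{n+2-a}$, and the markings are $\ell_a=-\lambda_{n+2-a}$ and $\ell'_b=\lambda_b$.

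In types $B_h$, $C_h$, $D_{h+1}$ take $r=2h-1$ and $H=\{a\leq b,\ a+b\leq2h\}$.
The cells with $b\leq h$ give $w^J$, and column $2h-q$ is $\sigma_q$ for $q<h$.
The cell $(a,b)$ with $a<b\leq h$ has $\gamma=\eps_a+\eps_b$.
The cell $(a,2h+1-j)$ with $j\leq h$ has $\gamma=\eps_a-\eps_j$.
The cell $(c,c)$ has $\gamma=\eps_c$, $2\eps_c$ or $\eps_c\pm(-1)^{h+1}\eps_{h+1}$.
The markings are $(\ell_1,\dots,\ell_r)=(\lambda_1,\dots,\lambda_h,-\lambda_h,\dots,-\lambda_2)$ and, in type $D$, $\ell_0=(-1)^{h+1}\lambda_{h+1}$.
Now Definition~\ref{def:path} gives the stated inequalities.
\end{proof}

\begin{cor}\label{cor:minkowski}
Let $\uw$ be the word of a shape, and let $\mu,\nu$ be dominant.
In type $D_{r+1}$ assume $\mu_{r+1}\nu_{r+1}\geq0$.
Then
\[
Q_{\uw}(\mu)+Q_{\uw}(\nu)=Q_{\uw}(\mu+\nu).
\]
The same equality holds for the lattice points in types $A$ and $C$, and also in type $D$ if $\mu$ has integer coordinates.
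\end{cor}

This is proved in Section~\ref{sec-bcd}.
In types $A$ and $C$ it shows that every $Q_{\uw}(\mu)$ is a lattice polytope with the integer decomposition property.
For the polytopes of Corollary~\ref{cor:classical} in type $D_n$, the semigroup of lattice points is generated in the degrees $\omega_1,\dots,\omega_n$, $2\omega_{n-1}$, $2\omega_n$ and $\omega_{n-1}+\omega_n$.

The sign condition is necessary in general.
For $H=\{(1,1),(1,2),(2,2)\}$ in type $D_3$, the coordinate $x_{12}$ vanishes on $P_H(\omega_2)$ and on $P_H(\omega_3)$, but not on $P_H(\omega_2+\omega_3)$.

\section{General setup}\label{sec-gen}

We begin with a statement about arbitrary reduced words in arbitrary symmetrizable type.

\begin{prop}\label{prop:T}
We have $V_w(\mu)=U(\lie n_w)v_{w\mu}$.
The map $T_\mu$ sends the neglex essential exponents of $(e_{\beta_1},\dots,e_{\beta_N})$ on $v_{w\mu}$ bijectively to the strings of $B_w(\mu)$.
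In particular, $S_{\uw}$ is closed under addition.
\end{prop}

\begin{proof}
The space $\cR(v_{w\mu})$ is spanned by the polynomials
\[
F_b=\xi_b\bigl(\exp(a_1e_{i_1})\bar s_{i_1}\cdots\exp(a_Ne_{i_N})\bar s_{i_N}v_\mu\bigr),\qquad b\in B_w(\mu).
\]
We show by induction on $N$ that $F_b\neq0$, and that its smallest exponent is the vector $\mathbf x$ which \eqref{eq:x} attaches to the string $\mathbf t$ of $b$.

Put $i=i_1$ and $b'=\tilde e_i^{t_1}b$, and let $q$ be maximal with $\xi_b\circ e_i^q\neq0$.
Decompose the weight vector $\xi_b$ into isotypic components for the $i$-th $\lie{sl}_2$.
Let $d$ be the largest highest weight that occurs.
Only this component contributes to $\xi_b\circ e_i^q$ and to $\xi_b\circ f_i^{t_1}$.
Hence $\xi_b\circ e_i^q\bar s_i$ is a non-zero multiple of $\xi_{b'}$, and
\[
q+t_1=d=\langle\operatorname{wt}b',\alpha_i^\vee\rangle .
\]
This says that $q=x_1$.
So $F_b$ has degree at most $x_1$ in $a_1$, and the coefficient of $a_1^{x_1}$ is a non-zero multiple of the polynomial $F_{b'}$ for $s_iw$.
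This completes the induction.

The $F_b$ have distinct smallest exponents, so they form a basis of $\cR(v_{w\mu})$.
The first two assertions follow.
The last one holds because smallest exponents add under products and $T_\mu$ is additive.
\end{proof}

For the rest of this section, $J$ is admissible.
Fix an arm $(j_1,\dots,j_m)$.
The prolonged arm defines a subalgebra $\lie{sl}_{2m+1}\subset\wt{\lie g}$.
We denote the ordered basis of its natural representation by
\[
z'_2,\dots,z'_{m+1},z_1,\dots,z_{m+1}.
\]
The original arm acts on $Z=\langle z_1,\dots,z_{m+1}\rangle$.
Let $f_{pq}\in\lie g$ be the root vector $z_p\mapsto z_q$, and let $\wt f_{pq}\in\wt{\lie g}$ be the root vector $z_p\mapsto z'_q$, for $p<q$.

We regard $\C^{2m+1}$ as the top of the fundamental module of $\wt{\lie g}$ at the node $1$.
Then $\lie h$ acts on the $z'_q$ by zero.
Its weights $\eps_p$ on the $z_p$ satisfy
\begin{equation}\label{eq:eps}
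\eps_1+\dots+\eps_p=\omega_{j_p}\qquad(1\leq p\leq m).
\end{equation}
This is where the definition of an arm is used.

The permutation $\sigma_m\cdots\sigma_1$ sends the $(2p-1)$-th basis vector to $z_p$ and the $(2q-2)$-th to $z'_q$.
The root vector of the $p$-th letter of $\sigma_q$ in the word $\underline\sigma$ is $\wt f_{p,q+1}$.
Let $\wt{\lie a}$ be the span of the $\wt f_{pq}$ for all arms.
Conjugation by the lift of $(w^J)^{-1}$ turns $\lie n_w$ into $\lie u\oplus\wt{\lie a}$, and $v_{w\wt\lambda}$ into $\wt v_\lambda:=v_{\sigma\wt\lambda}$.

The algebra $\wt{\lie a}$ is abelian.
It commutes with $\lie u$, because the weight of a commutator would have a positive coefficient at a new node and a negative one at a node of $I\setminus J$.
So the identity of $\lie u$ and $f_{pq}\mapsto\wt f_{pq}$ give an isomorphism $\lie n^J\simeq\lie u\oplus\wt{\lie a}$.
This is the isomorphism of Theorem~\ref{thm:main}.

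\begin{lem}\label{lem:surj}
There is a surjection of $\lie n^J$-modules $V^J(\lambda)\to V_w(\wt\lambda)$ which sends $v_\lambda$ to $v_{w\wt\lambda}$.
\end{lem}

\begin{proof}
Split the variables into $a'$, for $\lie u$, and $a''=(a_{pq})$, for the arms.
The ordered products of exponentials are $u(a')n(a'')$ for $\lie g$ and $u(a')\wt n(a'')$ for $\wt{\lie g}$, with the same first factor.
Let $\init\cR(v_\lambda)$ be the span of the lowest components in $a''$ of the elements of $\cR(v_\lambda)$.
This is the space of matrix coefficients of $V^J(\lambda)$.
We therefore have to prove
\[
\cR(\wt v_\lambda)\subseteq\init\cR(v_\lambda).
\]
By the Cartan embeddings, $\cR(\wt v_{\lambda+\mu})=\cR(\wt v_\lambda)\cR(\wt v_\mu)$ and $\cR(v_{\lambda+\mu})=\cR(v_\lambda)\cR(v_\mu)$.
Lowest components multiply, so we may assume that $\lambda$ is fundamental.

Let $\lambda=\omega_c$ with $c\notin J$.
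Then $n$ fixes $v_\lambda$ and $\wt n$ fixes $\wt v_\lambda$, and both vectors are highest weight vectors of weight $\omega_c$ for $\lie g$.
The two spaces coincide.

Now let $\lambda=\omega_{j_p}$.
Only the arm of $j_p$ acts non-trivially in $n$ and $\wt n$.
Put $V=V(\omega_{j_1})$, so that $V=Z\oplus\lie uV$.
By \eqref{eq:eps}, the vector $z_1\wedge\dots\wedge z_t$ generates a copy of $V(\omega_{j_t})$ in $\Lambda^tV$ for $1\leq t\leq m$.
Define $h_S$ for $S\subseteq\{p+1,\dots,m+1\}$ by
\[
\bigwedge_{i\leq p}\Bigl(z_i+\sum_{q>p}a_{iq}z_q\Bigr)=\sum_Sz_S\wedge h_S(a''),\qquad
h_S(a'')\in\Lambda^{p-|S|}\langle z_1,\dots,z_p\rangle .
\]
It is homogeneous of degree $|S|$ in $a''$.

We have $\wt v_\lambda=z'_2\wedge\dots\wedge z'_p\wedge z_1\wedge\dots\wedge z_p$ in the top component $\Lambda^{2p-1}\C^{2m+1}$ of $V(\wt\omega_{2p-1})$.
Hence
\[
\wt n(a'')\wt v_\lambda=\sum_Sz'_2\wedge\dots\wedge z'_p\wedge z'_S\wedge h_S(a'').
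\]
Put $t=p-|S|$.
The vector $z'_2\wedge\dots\wedge z'_p\wedge z'_S\wedge z_1\wedge\dots\wedge z_t$ is a highest weight vector for $\lie g$, of weight $\omega_{j_t}$, or $0$ if $t=0$.
So every element of $\cR(\wt v_\lambda)$ is a sum of polynomials
\begin{equation}\label{eq:gen}
\xi\bigl(u(a')h_S(a'')\bigr),\qquad\xi\in(\Lambda^{p-|S|}V)^*.
\end{equation}

On the other side, column reduction gives
\[
n(a'')v_\lambda=\bigwedge_{i\leq p}\Bigl(z_i+\sum_{q>p}b_{iq}z_q\Bigr),\qquad
b_{iq}=a_{iq}+\text{terms of higher degree}.
\]
Let $\iota_S$ be the contraction with the coordinate forms $z_q^*$, $q\in S$, extended by zero on $\lie uV$.
These forms are $\lie u$-invariant, so $\iota_S$ commutes with $u(a')$.
Moreover, $\iota_Sn(a'')v_\lambda$ equals $\pm h_S(a'')$ up to terms of degree larger than $|S|$.
Thus \eqref{eq:gen} is either zero or the lowest component of $\pm\xi(\iota_Su(a')n(a'')v_\lambda)\in\cR(v_\lambda)$.
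\end{proof}

To compare dimensions we need an identity in type $A$.
On polynomials in $x_1,\dots,x_{2m+1}$ consider the operators
\[
\partial_i=\frac{1}{x_i-x_{i+1}}(1-s_i),\qquad\pi_i=\partial_i\,x_i,\qquad\pi'_i=\partial_i\,(x_i-1).
\]
Each of the three families satisfies the braid relations.
Let $\Theta_m$ be the product of the $\pi'_i$ along the longest permutation of $x_{m+1},\dots,x_{2m+1}$.
For a partition $l=(l_1,\dots,l_{m+1})$ put
\[
K_m=\pi_{\sigma_m}\cdots\pi_{\sigma_1}\bigl(x_1^{l_1}(x_2x_3)^{l_2}\cdots(x_{2m}x_{2m+1})^{l_{m+1}}\bigr).
\]

\begin{lem}\label{lem:schur}
At $x_1=\dots=x_m=1$, the polynomial $\Theta_mK_m$ equals the Schur polynomial $s_l(x_{m+1},\dots,x_{2m+1})$.
\end{lem}

\begin{proof}
The case $m=0$ is trivial.
For $m>0$ put $h=K_{m-1}\cdot(x_{2m}x_{2m+1})^{l_{m+1}}$ and
\[
\Pi=\pi_m\cdots\pi_{2m}=\partial_m\cdots\partial_{2m}\,x_m\cdots x_{2m}.
\]
Since $\pi_{2m}h=h$, we have $K_m=\Pi h$.
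For $m\leq i<2m$, the braid relations give $\pi_{i+1}\Pi=\Pi\pi_i$ and $\partial_{i+1}\Pi=\Pi\partial_i$.
Hence $\pi'_{i+1}\Pi=\Pi\pi'_i$.
With $g=\Theta_{m-1}h$ we obtain
\[
\Theta_mK_m=\Pi\,\pi'_m\cdots\pi'_{2m-1}\,g=\Delta(x_{2m}\phi),
\]
where
\[
\Delta=\partial_m\cdots\partial_{2m}\,\partial_m\cdots\partial_{2m-1},\qquad
\phi=g\prod_{i=m}^{2m-1}x_i(x_i-1).
\]
We also have $\Delta=\partial_{m+1}\cdots\partial_{2m}\,\partial_m\cdots\partial_{2m}$, and $\phi$ is symmetric in $x_{2m},x_{2m+1}$.
So $\Delta\phi=0$, and
\[
\Theta_mK_m=\Delta\bigl((x_{2m}-1)\phi\bigr)=\pi'_m\cdots\pi'_{2m}\,\pi_m\cdots\pi_{2m-1}\,g .
\]

Set $x_1=\dots=x_{m-1}=1$.
By induction, $g$ becomes
\[
s_{(l_1,\dots,l_m)}(x_m,\dots,x_{2m-1})\,(x_{2m}x_{2m+1})^{l_{m+1}}.
\]
Therefore $\pi_m\cdots\pi_{2m-1}g$ becomes $F=s_l(x_m,\dots,x_{2m})\,x_{2m+1}^{l_{m+1}}$.
For every $f$, the polynomials $\pi'_if$ and $s_if$ agree at $x_i=1$.
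Using this for $i=m,\dots,2m$, we see that $\pi'_m\cdots\pi'_{2m}F$ at $x_m=1$ is $F(x_{m+1},\dots,x_{2m+1},1)$.
This is the required Schur polynomial.
\end{proof}

\begin{lem}\label{lem:dim}
We have $\dim V_w(\wt\lambda)=\dim V(\lambda)$.
\end{lem}

\begin{proof}
For $f\in\Z[\Lambda]$ and $v$ in the Weyl group of $\lie g$, let $\chi_v(f)$ be the sum of the coefficients of $D_vf$.
For each arm put $y_p=e^{\eps_p}$, and let
\[
\Gamma=\prod_{\text{arms}}\ \prod_{p=1}^m(1-y_p^{-1})^{m+1-p}.
\]
We first show that
\begin{equation}\label{eq:class}
\chi_{w^J}(f)=\chi_{w_0}(\Gamma f)\qquad\text{for all }f\in\Z[\Lambda].
\end{equation}

For $v'$ in the parabolic subgroup of $J$, the element $D_{v'}\Gamma$ is a product of Grothendieck polynomials \cite{LS82}, one for each arm, in the variables $1-y_p^{-1}$.
These polynomials involve only the variables with $p\leq m$.
Their product is $1$ for $v'=w_{0,J}$, and has no constant term otherwise.
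By \eqref{eq:eps}, it is fixed by $s_c$, and hence by $D_c$, for every $c\notin J$.
So we may delete the letters outside $J$ when we compute $D_v\Gamma$.
It follows that $\chi_v(\Gamma)=1$ if $v\geq w_{0,J}$, and $\chi_v(\Gamma)=0$ otherwise.

Map $\Z[\Lambda]$ to $K(G/B)$ by line bundles, so that $\chi_v$ is the Euler characteristic on the Schubert variety $X_v$.
The classes $[\cO_{X_v}]$ form a basis of $K(G/B)$, and the Euler pairing is non-degenerate.
The pairing of $[\cO_{X_v}]$ with $[\cO_{X_{w_0v'}}]$ is $1$ if $v\geq v'$, and $0$ otherwise \cite[Sections~3.4, 4.1, 4.2]{Bri05}.
Thus $\Gamma$ maps to the class of $\cO_{X_{w^J}}$, which proves \eqref{eq:class}.

Let $\kappa\in\Z[\Lambda]$ be the restriction of $D_\sigma e^{\wt\lambda}$ to $\lie h$.
Then $\dim V_w(\wt\lambda)=\chi_{w^J}(\kappa)$.
Write $\lambda=\lambda_0+\sum_{\text{arms}}\sum_pl_p\eps_p$, with $l_{m+1}=0$ and $\lambda_0$ in the span of the $\omega_c$, $c\notin J$.
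On a prolonged arm we have $D_i=\pi_i$, where the $x_i$ are the exponentials of the weights of $\C^{2m+1}$.
Therefore
\[
\kappa=e^{\lambda_0}\prod_{\text{arms}}K_m(1,\dots,1,y_1,\dots,y_{m+1}).
\]
On each arm, the operator $f\mapsto D_{w_{0,J}}(\Gamma f)$ is multiplication by $\prod_p(y_p-1)^{m+1-p}$ followed by the longest divided difference.
This is $\Theta_m$.
Lemma~\ref{lem:schur} now gives $D_{w_{0,J}}(\Gamma\kappa)=D_{w_{0,J}}e^\lambda$.
Since $D_{w_0}=D_{w^J}D_{w_{0,J}}$, we conclude that
\[
\chi_{w^J}(\kappa)=\chi_{w_0}(\Gamma\kappa)=\chi_{w_0}(e^\lambda)=\dim V(\lambda).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cone}
The set $S_{\uw}$ consists of the lattice points of a rational polyhedral cone.
\end{lem}

\begin{proof}
Write $\mathbf t=(\mathbf t',\mathbf t'')$ according to $\uw=\underline{w^J}\,\underline\sigma$.
If $\mathbf t$ is a string, then $\mathbf t''$ lies in the cone $C_{\underline\sigma}$, which belongs to a product of algebras of type $A$.
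Assume that it does, take $\mu$ sufficiently dominant, and let $b\in B_\sigma(\mu)$ have string $\mathbf t''$.

Let $\mathbf s(\mathbf t'')$ be the string of $b$ along a reduced word $\underline{w_{0,J}}$.
It is a projection of a transition map between string parametrizations in type $A$.
Hence it is a continuous, homogeneous, rational piecewise linear function of $\mathbf t''$ \cite{Lit98,BZ01}.

Raising $b$ along $\underline{w_{0,J}}$ gives a highest weight element for $\lie g$, since $\mu-\operatorname{wt}b$ involves no node of $I\setminus J$.
We may therefore work in the $\lie g$-crystal that contains $b$.
There we see that $\mathbf t\in S_{\uw}$ if and only if $(\mathbf t',\mathbf s(\mathbf t''))$ lies in the string cone of $\lie g$ for the word $\underline{w^J}\,\underline{w_{0,J}}$.

Thus $S_{\uw}=C^\Z$, where $C$ is a finite union of rational polyhedral cones.
By Proposition~\ref{prop:T}, the rational points of $C$ are closed under addition.
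They are dense in the closed set $C$, so $C$ is convex, and hence polyhedral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:surj} and~\ref{lem:dim} give (i).
The set $S_J(\lambda)$ is the set of neglex essential exponents of $V^J(\lambda)$, so (ii) follows from (i).
By Proposition~\ref{prop:T} and Lemma~\ref{lem:cone},
\[
T_{k\wt\lambda}\bigl(S_J(k\lambda)\bigr)=\bigl(kQ_{\uw}(\wt\lambda)\bigr)^\Z\qquad(k\geq1).
\]
The case $k=1$, and passage to the closure after dividing by $k$, give (iii).
\end{proof}

\section{Type \texorpdfstring{$A$}{A}}\label{sec-a}

We first state a criterion for string cones, valid in every finite type.
Let $G$ be a connected group of the Langlands dual type, with maximal unipotent subgroups $U_\pm$ and simple root homomorphisms $\varphi_i\colon\mathrm{SL}_2\to G$.
Put $\cK=\C(\!(\tau)\!)$ and $\cO=\C[\![\tau]\!]$.
For $\mathbf t\in\Z^N$ let
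\[
g(\mathbf t)=\varphi_{i_1}\bigl(M(\tau^{t_1})\bigr)\cdots\varphi_{i_N}\bigl(M(\tau^{t_N})\bigr),\qquad
M(T)=\begin{pmatrix}T^{-1}&0\\1&T\end{pmatrix}.
\]
This element lies in $U_+\bar wU_+$.
Hence $g(\mathbf t)=u\,n(\mathbf t)\,\bar w$ with unique $u\in U_+(\cK)$ and $n(\mathbf t)\in(U_-\cap wU_+w^{-1})(\cK)$.

\begin{lem}\label{lem:loop}
A point $\mathbf t\in\Z^N$ lies in $C_{\uw}$ if and only if $n(\mathbf t)\in G(\cO)$.
\end{lem}

\begin{proof}
The subvariety $U_+U_-\simeq U_+\times U_-$ is closed in $G$.
So the condition is equivalent to $g(\mathbf t)\in U_+(\cK)G(\cO)$.
Appending letters with $t_k=0$ multiplies $g(\mathbf t)$ on the right by an element of $G(\C)$.
We may therefore assume that $w=w_0$.

In this case $(n(\mathbf t)^{\mathsf T})^{-1}$ is the twist $\eta^{w_0,e}(g(\mathbf t))$ of Berenstein and Zelevinsky.
By \cite[Section~5]{BZ01}, recalled in \cite[Section~2]{MG08}, the twist equals $\prod_k\exp(p_ke_{i_k})$ with $p_k$ subtraction-free in the $\tau^{t_j}$.
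Moreover, $\mathbf t\mapsto(\val p_k)_k$ is a bijection of $\Z^N$ which transforms string data into Lusztig data.
It thus maps $C_{\uw}^\Z$ onto $\N^N$.

If all $p_k$ lie in $\cO$, the twist is integral.
Conversely, if the twist is integral, so are its additive characters $\sum_{i_k=i}p_k$.
The $p_k$ have positive leading coefficients, so each of them lies in $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes} in type $A$]
By \eqref{eq:x}, it remains to express the cone $C_{\uw}$ in the coordinates $\mathbf x$.
Let $F$ be the span of the first $r$ basis vectors.
The element $n(\mathbf t)$ lies in the unipotent radical opposite to the stabilizer of $F$.
This radical maps isomorphically onto the open cell of the Grassmannian, and $g(\mathbf t)^{-1}F=\bar w^{-1}n(\mathbf t)^{-1}F$.
By Lemma~\ref{lem:loop}, we have $\mathbf t\in C_{\uw}$ if and only if the echelon basis of $g(\mathbf t)^{-1}F$, with pivots $w^{-1}(1),\dots,w^{-1}(r)$, has entries in $\cO$.

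We view $H$ as the wiring diagram of $\uw$.
Row $a$ is the wire that starts at position $r+1-a$, column $b$ is the wire that starts at position $r+b$, and the cell $(a,b)$ is their crossing.
Write the coordinates of a vector $v$ at the east ends of the rows and the south ends of the columns, and apply the factors of $g(\mathbf t)$ one at a time.
This puts a value on every edge, with the coordinates of $g(\mathbf t)v$ at the west and north ends.
At a cell with $T=\tau^{t_{ab}}$ we have $(v_W,v_N)^{\mathsf T}=M(T)(v_S,v_E)^{\mathsf T}$, that is,
\begin{equation}\label{eq:cell}
v_S=v_N-Tv_E,\qquad v_W=T^{-1}v_N-v_E .
\end{equation}

The condition $g(\mathbf t)v\in F$ says that the values at the north ends vanish.
The pivots are the east ends.
So the entry of the $a$-th echelon vector at the south end of column $b$ is a sum over the Dyck paths from row $a$ to column $b$.
Each path contributes the product of the coefficients in \eqref{eq:cell} along it.
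A minus sign occurs whenever a cell is entered from the east, which happens once for each column visited.
Hence all terms have the same sign.
We conclude that $\mathbf t\in C_{\uw}$ if and only if every path has a weight of non-negative valuation.

Let $\mathbf t=T_\mu(\mathbf x)$.
To an edge of row $a$ assign the number $\rho$ equal to $\ell_a$ minus the sum of the entries of $\mathbf x$ to its east.
To an edge of column $b$ assign the sum of the entries to its south minus $\ell'_b$.
At a cell, the definitions and \eqref{eq:T} give
\[
\rho_W=\rho_E-x_{ab},\qquad\rho_N=\rho_S+x_{ab},\qquad t_{ab}=\rho_E-\rho_S-x_{ab}.
\]
Each of the four coefficients in \eqref{eq:cell} therefore has valuation
\begin{equation}\label{eq:tele}
\rho_{\mathrm{in}}-\rho_{\mathrm{out}}-x_{ab}.
\end{equation}
Along a Dyck path $\mathbf p$ these numbers add up to $\ell_a+\ell'_b-x(\mathbf p)$, as required.
\end{proof}

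\section{Types \texorpdfstring{$B$, $C$ and $D$}{B, C and D}}\label{sec-bcd}

Let $\widehat H$ be the union of $H$ and its transpose.
We extend $\mathbf t$ and $\mathbf x$ symmetrically to $\widehat H$.

\begin{proof}[Proof of Theorem~\ref{thm:shapes} in type $D$]
We use the natural representation $\C^{2r+2}$.
For $i<r$, the map $\varphi_i$ acts by the standard representation on the positions $(i,i+1)$ and on $(2r+2-i,2r+3-i)$.
The map $\varphi_r\times\varphi_{r+1}$ acts on the four middle positions as on $\C^2\otimes\C^2$.
The span $F$ of the first $r$ basis vectors is isotropic, and all $\beta_k$ lie in the nilradical of its stabilizer.
Arguing with the isotropic Grassmannian as in type $A$, we have to decide when the echelon basis of $g(\mathbf t)^{-1}F$ is integral.

The wires that start at the first $r$ and at the last $r$ positions are the rows and the columns of $\widehat H$.
Relation \eqref{eq:cell} holds at every non-diagonal cell.
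The two middle wires run along the diagonal and exchange positions at each diagonal cell.
Let $d_\pm$ be their values to the north-west of $(c,c)$, let $d'_\pm$ be their values to the south-east, and put $T_\pm=\tau^{t_c^\pm}$.
Then
\[
(v_W,d_+,d_-,v_N)^{\mathsf T}=\bigl(M(T_+)\otimes M(T_-)\bigr)(v_S,d'_-,d'_+,v_E)^{\mathsf T},
\]
with the tensor basis ordered as $00,10,01,11$.
Solving this system gives
\begin{equation}\label{eq:fork}
\begin{aligned}
d'_\pm&=T_\mp^{-1}v_N-T_\pm v_E-d_\pm,\\
v_S&=T_-d_++T_+d_-+T_+T_-v_E-v_N,\\
v_W&=(T_+T_-)^{-1}v_S .
\end{aligned}
\end{equation}
The condition $g(\mathbf t)v\in F$ says that the values vanish at the north ends of the columns and at the north-west ends of the middle wires.
The echelon entries are again sums over paths.
A path that has reached the lower triangle cannot return to the diagonal.
There are three kinds of entries.

\emph{The end of a column $b$ with $(b,b)\notin H$.}
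The paths are the Dyck paths of the first kind.
As before, they all have the same sign.

\emph{The end of the middle wire $\pm$.}
The paths are the Dyck paths of the second kind, continued along that wire.
At its last cell $(c,c)$, such a Dyck path receives the factor $-T_\pm$ if it comes from the east, and $T_\mp^{-1}$ if it comes from the north.
It collects one minus sign for each column that it visits, and then one for each later diagonal cell.
The total number does not depend on $c$, so there is no cancellation.

\emph{The end of a column $b$ with $(b,b)\in H$.}
A path that avoids the diagonal is the reversed transpose of a path of the first kind, and has the same weight up to sign.
Now let a path meet the diagonal.
By \eqref{eq:fork}, its factors there multiply, up to sign, to the product of an entry factor and an exit factor.
The entry factor is one of $T_+,T_-$ from the east, or one of $T_+^{-1},T_-^{-1}$ from the north.
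The exit factor is one of $T_+,T_-$ to the south, or one of $T_+^{-1},T_-^{-1}$ to the west.
Transposing and reversing the second half, we see that the weight is, up to sign, a product of two weights of paths of the second kind.
So these entries are integral as soon as the previous ones are.

It follows that $\mathbf t\in C_{\uw}$ if and only if all Dyck paths, with both signs for the second kind, have weights of non-negative valuation.

Define $\rho$ on the edges of $\widehat H$ as before, with $x_c^++x_c^-=y_c^++y_c^-$ as the entry of $(c,c)$.
By \eqref{eq:T}, formula \eqref{eq:tele} holds at the non-diagonal cells.
At $(c,c)$ we have $t_c^\pm=\rho_E-y_c^\pm$ and $\rho_N=y_c^++y_c^--\rho_E$, so $-t_c^\mp=\rho_N-y_c^\pm$.
In both cases the last factor of a path of the second kind has valuation $\rho_{\mathrm{in}}-y_c^\pm$.
The total valuations are therefore $\ell_a+\ell_b-x(\mathbf p)$ and $\ell_a-x(\mathbf p)-y_c^\pm$.
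\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes} in types $B$ and $C$]
In type $C_r$ the dual group is $\mathrm{SO}_{2r+1}$.
It embeds in $\mathrm{SO}_{2r+2}$ with $\varphi_r\mapsto\varphi_r\varphi_{r+1}$, compatibly with $g(\mathbf t)$ and $n(\mathbf t)$.
By Lemma~\ref{lem:loop}, the cone $C_{\uw}$ is the slice $t_c^+=t_c^-$ of the type $D$ cone.
Formula \eqref{eq:T} is the type $D$ formula with $x_c^+=x_c^-=x_{cc}$ and $\ell_0=0$.
This gives the claim.

In type $B_r$ we embed the dual group $\mathrm{Sp}_{2r}$ in $\mathrm{SL}_{2r}$, with $\varphi_i\mapsto\varphi_i\varphi_{2r-i}$ for $i<r$.
Then $C_{\uw}$ is the symmetric slice of the type $A$ cone of $\widehat H$.
Formula \eqref{eq:T} is the type $A$ formula for symmetric $\mathbf x$ and $\ell'=\ell$.
The paths in $\widehat H$ that avoid the diagonal give the inequalities of the first kind.
The symmetric paths give twice the inequalities of the second kind.
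Every other path gives a sum of two inequalities of the second kind.
\end{proof}

The remaining proof uses a version of Stanley's transfer map \cite{Sta86}, which was applied to FFLV polytopes in \cite{ABS11}.

\begin{proof}[Proof of Corollary~\ref{cor:minkowski}]
By Theorem~\ref{thm:shapes} and the additivity of $T$, it suffices to treat $P_H$.
The inclusion $\subseteq$ is clear.

Let $\mathbf x\in P_H(\mu+\nu)$.
Put $g_{cc}=\max(y_c^+,y_c^-)$ for diagonal cells, and
\[
g_{ab}=x_{ab}+\max(g_{a,b-1},g_{a+1,b})
\]
for the other cells.
Here $g_{a+1,b}$ means $-\ell'_b$ if $(a,b)$ is the lowest cell of its column, and $g_{a,0}$ is omitted.
The path inequalities say that $g_{ab}\leq\ell_a$ for the last cell of each row $a$.
In type $D$, with $d$ diagonal cells, also put $\zeta_c=\sum_{b>c}(x_b^+-x_b^-)-\ell_0$ for $0\leq c\leq d$.
Then
\[
x_c^\pm=g_{cc}-\max(\pm\zeta_c,\mp\zeta_{c-1}).
\]
Conversely, every real array $(g,\zeta)$ with $\zeta_d=-\ell_0$ comes from exactly one $\mathbf x$ by these formulas.

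Let $\phi\colon\R\to\R$ be odd and non-decreasing.
Apply $\phi$ to the array and to the markings.
This preserves all inequalities and commutes with the maxima, so it gives a point $\mathbf x^\phi$ of the polytope with the new markings.
Also, $\mathbf x^\phi$ is additive in $\phi$.

The sequences $|\mu_i|$ and $|\nu_i|$ are non-increasing, and $\mu_i\nu_i\geq0$.
Append a zero to both.
On the interval from $|\mu_{i+1}+\nu_{i+1}|$ to $|\mu_i+\nu_i|$, let $\phi$ have slope $0$ for a length of $|\nu_i|-|\nu_{i+1}|$, and slope $1$ afterwards.
Let $\phi$ be constant beyond $|\mu_1+\nu_1|$.
Then $\phi$ and $\psi=\mathrm{id}-\phi$ are odd and non-decreasing, and $\phi(\mu_i+\nu_i)=\mu_i$.
The markings are signed coordinates of the weight, so
\[
\mathbf x=\mathbf x^\phi+\mathbf x^\psi\in P_H(\mu)+P_H(\nu).
\]

Finally, let $\mathbf x$ be a lattice point in type $A$, $C$ or $D$, and let $\mu$ have integer coordinates.
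The array and the markings lie in the coset $\nu_1+\Z$, which $\phi$ maps to $\Z$.
So $\mathbf x^\phi$ and $\mathbf x^\psi$ are lattice points.
\end{proof}

\section{Other filtrations}\label{sec-other}

In Theorem~\ref{thm:class}, the implication (ii)$\Rightarrow$(i) follows from Theorem~\ref{thm:main}, because $V^I(\lambda)=V^{I\setminus\{n\}}(\lambda)$ in type $C_n$.
From now on we assume (i).

Let $A$ be the algebraic group of automorphisms of $\lie n^J$ that preserve the annihilators of all $v_\lambda$.
The Cartan tori of both Lie algebras map to $A$, and each acts on $\lie n^J$ with one-dimensional weight spaces.
Maximal tori of $A$ are conjugate.
We may therefore assume that the isomorphism $\lie n^J\simeq\lie n_w$ sends each $f_\alpha$ to a root vector, for a real root $\hat\alpha$.
We write $\alpha\cdot\delta$ for the invariant form $(\hat\alpha,\hat\delta)$.

\begin{lem}\label{lem:rules}
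Let $v$ be the generator of $V^J(\lambda)$.
\begin{enumerate}
\item If $f_\alpha f_\beta v$ and $f_{\alpha'}f_{\beta'}v$ are non-zero and proportional, then $\hat\alpha+\hat\beta=\hat\alpha'+\hat\beta'$.
\item If $f_\alpha$ and $f_\delta$ commute in $\lie n^J$, then $\alpha\cdot\delta\geq0$.
\item Let $\langle\lambda,\alpha^\vee\rangle=1$ and $d=\langle\lambda,\delta^\vee\rangle$. Then
\[
\begin{array}{ll}
\alpha\cdot\delta\leq0&\text{if $d>0$ and $f_\delta^df_\alpha v\neq0$},\\
\alpha\cdot\delta<0&\text{if $d=0$ and $f_\delta f_\alpha v\neq0$},\\
\alpha\cdot\delta>0&\text{if $d>0$ and $f_\delta f_\alpha v=0$}.
\end{array}
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) compares weights, and (ii) is $\lie{sl}_2$-theory.
For (iii), let $m_\delta$ be the largest $m$ with $f_\delta^mv\neq0$.
Then $m_\delta\leq d$, and $m_\delta>0$ if $d>0$, because no weight $\lambda-\delta$ with $\delta\in R_J^+$ occurs in $J$-degree $0$.
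In particular $m_\alpha=1$.

For an extremal vector of weight $\eta$, the largest power of the root vector of $\hat\delta$ that acts non-trivially is $\max(0,-\langle\eta,\hat\delta^\vee\rangle)$.
So $m_\delta=-\langle w\mu,\hat\delta^\vee\rangle$, and $f_\alpha v$ is extremal of weight $w\mu+\hat\alpha$.
The largest $m$ with $f_\delta^mf_\alpha v\neq0$ is thus $\max(0,m_\delta-\langle\hat\alpha,\hat\delta^\vee\rangle)$.
All three claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that (ii) fails, and let $K$ be a component of $J$ that is not an arm.
We claim that the Dynkin diagram contains one of the following subdiagrams, where $J'$ is its intersection with $J$:
\begin{enumerate}[label=(\alph*)]
\item $D_4$ with $J'\supseteq\{2,3,4\}$;
\item $B_3$ with $J'\supseteq\{2,3\}$;
\item $G_2$ with $J'=\{1,2\}$;
\item $C_p$ with $p\geq3$ and $J'=\{2,\dots,p\}$;
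\item $A_p$, $B_p$ or $C_p$ with $p\geq4$ and $J'=\{2,\dots,p-1\}$.
\end{enumerate}
A triple edge in $K$ gives (c).
A double edge in $K$ gives (b) if its long node has a further neighbour.
Otherwise $\lie g$ has type $C$ and $K\neq I$, which gives (d).
Now let $K$ be simply laced.
If a node with two neighbours in $K$ has a third neighbour, we get (a).
Otherwise $K$ is a path with at least two nodes, both of whose ends have neighbours outside $K$.
This gives (e).

The root vectors of a subdiagram generate its own module $V^{J'}(\lambda)$ inside $V^J(\lambda)$.
So we may compute in the subdiagram.
In each case we find a relation $\hat\alpha+\hat\beta=\hat\alpha'+\hat\beta'$ and a root $\delta$ with
\[
\alpha\cdot\delta\leq0,\quad\beta\cdot\delta\leq0,\quad\alpha'\cdot\delta\geq0,\quad\beta'\cdot\delta\geq0,
\]
where at least one inequality is strict.
This is a contradiction.

In cases (a), (b) and (c) the degeneration is the ordinary one.
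Then $\lie n^{J'}$ is abelian, and a non-zero vector $f_\alpha f_\beta v_\lambda$ stays non-zero if $\alpha+\beta$ is not a root.
In these cases $\beta'\cdot\delta\geq0$ by Lemma~\ref{lem:rules}(ii).

(a) The lowest weight space of $V(\omega_1)$ gives the relation for $\alpha,\beta=\eps_1\pm\eps_4$, $\alpha'=\eps_1+\eps_2$ and $\beta'=\eps_1-\eps_2$.
Take $\delta=\eps_2+\eps_3$.
The two half-spin modules give $\alpha\cdot\delta\leq0$ and $\beta\cdot\delta\leq0$.
Either of them gives $\alpha'\cdot\delta>0$.

(b) Argue in the same way with $\alpha=\beta=\eps_1$ and the spin module.

(c) Write $ij$ for $i\alpha_1+j\alpha_2$, with $\alpha_1$ short.
The weight space of weight $\alpha_1$ in the adjoint module gives the relation for $\alpha=\beta=11$, $\alpha'=21$ and $\beta'=01$.
Take $\delta=31$.
In the $7$-dimensional module we have $f_\delta f_\alpha v\neq0$ and $f_{\alpha'}f_\delta v=0$.
Hence $\alpha\cdot\delta\leq0$ and $\alpha'\cdot\delta>0$.

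(d) Put $\alpha=\eps_1+\eps_3$, $\beta=\eps_2+\eps_3$, $\alpha'=\eps_1+\eps_2$, $\beta'=2\eps_3$ and $\delta=\eps_1-\eps_3$.
Both products are non-zero on $v_{\omega_3}$ and have $J'$-degree $1$.
They are proportional, since they lie in a one-dimensional weight space of the module generated by the $\lie{sp}_6$ of $\eps_1,\eps_2,\eps_3$.
They survive in the graded module, since $\alpha+\beta$ is not a root and contains $\alpha_1$ only once.
This gives the relation.

The module $V(\omega_1)$ gives $\alpha\cdot\delta\leq0$ and $\alpha'\cdot\delta>0$.
Also $\beta'\cdot\delta\geq0$, because $f_{\beta'}$ is central.
In $V(\omega_2)\subset\Lambda^2\C^{2p}$, the zero weight space in degree $0$ is spanned by $f_{\alpha'}v_{\omega_2}$.
The vector $f_\delta f_\beta v_{\omega_2}$ is not a multiple of it, since it involves the basis vectors of weights $\pm\eps_3$.
Hence $\beta\cdot\delta\leq0$.

(e) Put $\alpha=\eps_1-\eps_3$, $\beta=\eps_2-\eps_4$, $\alpha'=\eps_1-\eps_4$ and $\beta'=\eps_2-\eps_3$.
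Both products map $v_{\omega_2}$ to an extremal vector of weight $\eps_3+\eps_4$.
This vector has $J'$-degree $1$, since $\alpha+\beta$ is not a root, contains $\alpha_1$ once and does not contain $\alpha_p$.
This gives the relation.

Take $\delta=\eps_3-\eps_{p+1}$, $\eps_3$ or $2\eps_3$ in type $A$, $B$ or $C$, respectively.
Then $f_\delta$ commutes with $f_{\alpha'}$ and $f_{\beta'}$ in $\lie n^{J'}$.
The module $V(\omega_1)$ gives $\alpha\cdot\delta<0$.
For $d=\langle\omega_3,\delta^\vee\rangle$, the vector $f_\delta^df_\beta v_{\omega_3}$ is extremal and hence non-zero.
It does not lie in degree $0$.
Indeed, $\beta+d\delta$ does not contain $\alpha_1$ and has a negative $\eps_4$-coefficient, whereas no positive root outside $R_{J'}^+$ has both properties.
Hence $\beta\cdot\delta\leq0$.
\end{proof}

\begin{thebibliography}{EFFS24}
\bibitem[ABS11]{ABS11} F.~Ardila, T.~Bliem, D.~Salazar, \emph{Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes}, J. Combin. Theory Ser. A 118 (2011).
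\bibitem[BG08]{BG08} P.~Baumann, S.~Gaussent, \emph{On Mirkovi\'c--Vilonen cycles and crystal combinatorics}, Represent. Theory 12 (2008).
\bibitem[BZ01]{BZ01} A.~Berenstein, A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001).
\bibitem[Bri05]{Bri05} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005.
\bibitem[CIL15]{CIL15} G.~Cerulli Irelli, M.~Lanini, \emph{Degenerate flag varieties of type A and C are Schubert varieties}, Int. Math. Res. Not. (2015).
\bibitem[CILL16]{CILL16} G.~Cerulli Irelli, M.~Lanini, P.~Littelmann, \emph{Degenerate flag varieties and Schubert varieties: a characteristic free approach}, Pacific J. Math. 284 (2016).
\bibitem[CFL24]{CFL24} E.~Cleusters, G.~Fourier, F.~Lerner, \emph{FFLV polytopes are string polytopes}, arXiv:2402.01492.
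\bibitem[EFFS24]{EFFS24} S.~V.~Enugandla, X.~Fang, G.~Fourier, C.~Steinert, \emph{Dynkin abelianisations of flag varieties}, arXiv:2404.05277.
\bibitem[FaFL17]{FaFL17} X.~Fang, G.~Fourier, P.~Littelmann, \emph{Essential bases and toric degenerations arising from birational sequences}, Adv. Math. 312 (2017).
\bibitem[FK20]{FK20} X.~Fang, G.~Koshevoy, \emph{Lusztig polytopes and FFLV polytopes}, arXiv:2002.11999.
\bibitem[FFL11a]{FFL11a} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011).
\bibitem[FFL11b]{FFL11b} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011).
\bibitem[Fou26]{Fou26} G.~Fourier, \emph{Makhlin polytopes are Demazure string polytopes}, arXiv:2608.23431.
\bibitem[GP00]{GP00} O.~Gleizer, A.~Postnikov, \emph{Littlewood--Richardson coefficients via Yang--Baxter equation}, Int. Math. Res. Not. (2000).
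\bibitem[KN19]{KN19} Y.~Kanakubo, T.~Nakashima, \emph{Adapted sequence for polyhedral realization of crystal bases}, arXiv:1904.10919.
\bibitem[Kas93a]{Kas93a} M.~Kashiwara, \emph{Global crystal bases of quantum groups}, Duke Math. J. 69 (1993).
\bibitem[Kas93b]{Kas93b} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).
\bibitem[LS82]{LS82} A.~Lascoux, M.-P.~Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris 295 (1982).
\bibitem[Lit98]{Lit98} P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups 3 (1998).
\bibitem[Mak19]{Mak19} I.~Makhlin, \emph{FFLV-type monomial bases for type $B$}, Algebr. Comb. 2 (2019).
\bibitem[MG08]{MG08} S.~Morier-Genoud, \emph{Geometric lifting of the canonical basis and semitoric degenerations of Richardson varieties}, Trans. Amer. Math. Soc. 360 (2008).
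\bibitem[Sta86]{Sta86} R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986).
\end{thebibliography}
\end{document}
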